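# A short proof of the Gozzi–Masiero theorem on delayed stochastic control, and its range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozzi and Masiero stated that the HJB equation of a stochastic control problem with delay in the control has a mild solution that is differentiable in the control directions. We give a short proof, based on one matrix inequality and one contraction for a function on $\mathbb R^n$. Short proofs of the verification and feedback theorems follow.

The theorem cannot be proved exactly as printed in 2015, because it is false in that form. We give counterexamples for state-dependent running costs, which the authors removed in an erratum, and for both printed range hypotheses. We prove the theorem under a range condition that we show to be necessary.

## 1. Setting and results

### 1.1 The problem

Let $W$ be a Brownian motion in $\mathbb R^k$. Controls are predictable, square integrable processes with values in a closed set $U\subseteq\mathbb R^m$. The state $y\in\mathbb R^n$ solves
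$$dy=\Big(a_0y+b_0u(s)+\int_{[-d,0]}b_1(dr)\,u(s+r)\Big)ds+\sigma\,dW .$$
Here $b_1$ is a finite matrix-valued measure on $[-d,0]$, and any atom at $0$ is absorbed into $b_0$. We write $b_1\in L^2$ if it has a square integrable density.

The cost, value function and Hamiltonian are
$$J(t,x;u)=\mathbb E\Big[\int_t^T\big(\ell_0(s,y(s))+\ell_1(u(s))\big)ds+\phi(y(T))\Big],$$
$$V=\inf_uJ,\qquad H(p)=\inf_{u\in U}\{p\cdot u+\ell_1(u)\}.$$
As in [1], $\phi$ and $\ell_0$ are bounded and continuous, $\ell_1:U\to\mathbb R$ is measurable and bounded below, and $H$ is Lipschitz with constant $L$.

The initial state $x=(x_0,x_1)$ lies in $\mathcal H=\mathbb R^n\times L^2([-d,0];\mathbb R^n)$. The process $y$ is the first component of the solution of $dY=(AY+Bu)\,ds+G\,dW$, where
$$Ax=(a_0x_0+x_1(0),-x_1'),\qquad B=(b_0,b_1),\qquad G=(\sigma,0),$$
and $D(A)=\{x:x_1\in W^{1,2},\ x_1(-d)=0\}$.

Put $P_tx=(e^{tA}x)_0$. This map is onto, since $P_t(x_0,0)=e^{ta_0}x_0$. Set
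$$\Sigma(t)=P_tG=e^{ta_0}\sigma,\qquad K(t)=P_tB=e^{ta_0}\beta(t),\qquad \beta(t)=b_0+\int_{[-t,0]}e^{ra_0}b_1(dr).$$
Variation of constants gives
$$y(s)=P_{s-t}x+\int_t^sK(s-r)u(r)\,dr+\int_t^s\Sigma(s-r)\,dW_r. \tag{1}$$

For a linear map $\Lambda$ defined on a Euclidean space, $\nabla^\Lambda F(z)$ denotes the Fréchet gradient of $\xi\mapsto F(z+\Lambda\xi)$ at $0$. Let $R_t$ be the transition semigroup of $Y$ with $u=0$.

Write $w(t,x)=v(T-t,x)$. We call $w$, or $v$, a *mild solution* if $w\in C_b([0,T]\times\mathcal H)$, $\sqrt t\,\nabla^Bw\in C_b((0,T]\times\mathcal H)$, and
$$w(t)=R_t\phi+\int_0^tR_{t-s}\big[H(\nabla^Bw(s))+\ell_0(T-s,\cdot)\big]ds. \tag{2}$$

Call $w$ *reduced* if $w(t,x)=f(t,P_tx)$ for some $f$. Then
$$\nabla^Bw(t,x)=\nabla^{K(t)}f(t,P_tx). \tag{3}$$
If $b_1\notin L^2$, then $B$ does not map into $\mathcal H$. Following [1, §5], we then consider only reduced functions and read $\nabla^B$ through (3).

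If $b_1$ has atoms, then $K$ jumps, and in general so does (3), even when $H=0$. At these countably many times we require only that $\nabla^Bw$ be continuous in $x$.

### 1.2 Previous results

The main theorem of [1], Theorem 6.3, assumes one of the following:

- **(R1)** $b_1\in L^2$, $\operatorname{Im}b_1(r)\subseteq\operatorname{Im}\sigma$ a.e., and $\operatorname{Im}e^{ta_0}b_0\subseteq\operatorname{Im}\sigma$ for all $t>0$.
- **(R2)** $\operatorname{Im}K(t)\subseteq\operatorname{Im}\sigma$ for all $t>0$.

It asserts existence of a mild solution, uniqueness in a class of reduced functions, an a priori bound, and boundedness of $\nabla^Bw$ for differentiable $\phi$. Verification and feedback theorems are derived in [1, §7].

The journal version is [2]. The erratum [3] repairs two proofs and removes the dependence of $\ell_0$ on the state. Later papers treat unbounded $B$ [4], state-dependent costs under a "lifted" range hypothesis [5], and Volterra equations [6].

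The proofs known to us all follow one scheme. They prove a Cameron–Martin smoothing theorem for $R_t$, then a second smoothing lemma for time convolutions. They then run a contraction in a special space of differentiable functions on the infinite-dimensional state space, which must first be shown to be closed. Verification is obtained by approximating with smooth solutions and applying Itô's formula.

### 1.3 What is new

We use the condition
$$\operatorname{Im}\beta(t)\subseteq\operatorname{Im}\sigma\qquad(0\le t\le T). \tag{S}$$
It holds whenever $\sigma$ is onto. It follows from either (R1) or (R2) whenever $\operatorname{Im}\sigma$ is $a_0$-invariant. It also covers systems that satisfy neither, such as $b_0=\sigma$, $b_1=0$ with $\operatorname{Im}\sigma$ not invariant.

**Theorem 1.** Assume (S), and let $\ell_0$ be independent of the state. The constants $C$ below depend only on the system, $T$ and $L$.

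(a) There is exactly one reduced mild solution, and
$$\|w\|_\infty+\|\sqrt t\,\nabla^Bw\|_\infty\le C\big(\|\phi\|_\infty+\|\ell_0\|_\infty+|H(0)|\big).$$

(b) If $\phi\in C_b^1$, then $\nabla^Bw$ is continuous at $t=0$ and $\|\nabla^Bw\|_\infty\le C\|\nabla\phi\|_\infty$.

(c) Suppose only that $\nabla^{b_0}\phi$ exists and is bounded and continuous. Assume also (R1) or (R2), and $|b_1|([-t,0])=o(\sqrt t)$ as $t\to0$. Then (b) holds with the bound $C(\|\phi\|_\infty+\|\nabla^{b_0}\phi\|_\infty)$.

The condition on $b_1$ in (c) is automatic for $L^2$ densities and for finitely many point delays.

Put $\Delta(p,u)=p\cdot u+\ell_1(u)-H(p)\ge0$.

**Theorem 2.** (a) Let $b_1\in L^2$, or let $\ell_0$ be independent of the state. With no range condition, every mild solution satisfies
$$J(t,x;u)=v(t,x)+\mathbb E\int_t^T\Delta\big(\nabla^Bv(s,Y_s),u(s)\big)ds \tag{4}$$
and equals $V$. In particular, there is at most one mild solution.

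(b) In the setting of Theorem 1(a), suppose that $\gamma:\mathbb R^m\to U$ is Lipschitz and $\Delta(p,\gamma(p))\equiv0$. Then the feedback $u=\gamma(\nabla^Bv)$ determines a unique strong closed-loop solution, and it is optimal.

**Theorem 3.** (a) If (S) fails at some $t<T$, there is no mild solution for $\ell_0=0$, $H(p)=-|p|$ and a suitable smooth bounded $\phi$. This happens for some systems satisfying (R1), and for some satisfying (R2), with $b_1$ a bounded function.

(b) With a smooth bounded state-dependent $\ell_0$, there may be no mild solution even when $n=m=k=1$, $\sigma>0$ and $b_1$ is smooth.

Thus Theorem 1 differs from the printed statement only where that statement fails. Apart from the borderline case of an atom of $b_1$ exactly at $-T$, it covers every system that has a mild solution for all $\phi$ and $H$. Section 4.3 justifies the two smaller corrections. Theorem 2 needs none of the differentiability of $H$ assumed in [1]. To our knowledge, the criterion (S) and Theorem 3 are new.

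**Credit.** The variable $P_tx$ is the classical predictor of Artstein [7]; see [8] for a stochastic use. Reduced functions and exponentially weighted norms already appear in [1]. Inequality (5) below is related to Seidman's estimates for fast controls [9]. Section 4.1 is a variant of Beneš's predicted-miss problem [10]. No result of these papers is used in our proofs.

## 2. Proof of Theorem 1

For $0\le s\le t\le T$, let $M_{s,t}$ be convolution on $\mathbb R^n$ with the centred Gaussian law of covariance $Q_{s,t}=\int_s^t\Sigma(r)\Sigma(r)^*dr$.

**Lemma.** There is $c>0$ with the following property. For $F\in C_b(\mathbb R^n)$, $s<t$ and $r\in\{s,t\}$, the gradient $\nabla^{\Sigma(r)}M_{s,t}F(z)$ exists, is continuous in $(t,z)$, and has norm at most $\|F\|_\infty/(c\sqrt{t-s})$.

*Proof.* We first show that
$$Q_{s,t}\ge c^2(t-s)\,\Sigma(r)\Sigma(r)^*. \tag{5}$$
For $|\varepsilon|\le T$, consider the scalar linear ODE of order $n$ whose characteristic polynomial is that of $\varepsilon a_0$. For a solution $h$, the integral $\int_0^1h^2$ depends continuously on $\varepsilon$ and on the Cauchy data at $0$. It is positive for data of norm one. By compactness and homogeneity, $\int_0^1h^2\ge c^2h(0)^2$ for some $c>0$.

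By Cayley–Hamilton, each coordinate of $\tau\mapsto\Sigma(r+\varepsilon\tau)^*\lambda$ is a solution, for any $\lambda\in\mathbb R^n$. Taking $\varepsilon=\pm(t-s)$ and summing over coordinates gives (5).

Put $\rho=c\sqrt{t-s}$, and let $N\in\mathbb R^k$ and $N'\in\mathbb R^n$ be independent standard Gaussians. By (5), $M_{s,t}F(z)=\mathbb EF(z+\Gamma)$ with
$$\Gamma=\rho\,\Sigma(r)N+\big(Q_{s,t}-\rho^2\Sigma(r)\Sigma(r)^*\big)^{1/2}N'.$$
Shifting $z$ by $\Sigma(r)\xi$ is the same as shifting $N$ by $\xi/\rho$. Differentiating the density of $N$ gives
$$\nabla^{\Sigma(r)}M_{s,t}F(z)=\rho^{-1}\,\mathbb E[F(z+\Gamma)N].$$
The bound follows at once, and continuity follows by dominated convergence. ∎

**An equation for the gradient.** Since $P_se^{rA}=P_{s+r}$, we have $R_{t-s}[F\circ P_s]=(M_{s,t}F)\circ P_t$. So for reduced $w$, equation (2) is equivalent to
$$f(t)=M_{0,t}\phi+\int_0^t\big(M_{s,t}H(g(s))+\ell_0(T-s)\big)ds, \tag{6}$$
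with $g(t)=\nabla^{K(t)}f(t)$.

By (S), $K(t)=\Sigma(t)\theta(t)$, where $\theta=\sigma^+\beta$ is bounded and $\sigma^+$ is the pseudoinverse. By the Lemma, the operator
$$D_{s,t}:=\nabla^{K(t)}M_{s,t}=\theta(t)^*\nabla^{\Sigma(t)}M_{s,t}$$
has norm at most $C(t-s)^{-1/2}$ for the supremum norm. It annihilates constants.

For $\alpha\in\{0,\frac12\}$, let $X_\alpha$ be the Banach space of Borel maps $g:(0,T]\times\mathbb R^n\to\mathbb R^m$ that are continuous in $z$ and have finite norm
$$\|g\|=\sup_{t,z}e^{-\mu t}t^\alpha|g(t,z)|.$$
For any $g\in X_{1/2}$, formula (6) defines a bounded continuous $f$. We may differentiate under the integral sign, with majorant a multiple of $(s(t-s))^{-1/2}$:
$$\nabla^{K(t)}f(t)=\Phi g(t):=D_{0,t}\phi+\int_0^tD_{s,t}H(g(s))\,ds.$$
The majorant is bounded in $L^{3/2}(ds)$, locally uniformly in $t>0$. By the Lemma and Vitali's theorem, $\Phi g$ is therefore $\theta(t)^*$ times a jointly continuous function. This is the continuity required of a mild solution. Hence reduced mild solutions correspond exactly to fixed points of $\Phi$ in $X_{1/2}$.

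**The contraction.** Using $e^{-a}\le a^{-1/4}$ for $a>0$, we get in either space
$$\|\Phi g-\Phi\tilde g\|\le CL\,\|g-\tilde g\|\,\sup_{t\le T}\,t^\alpha\!\int_0^t\frac{e^{-\mu(t-s)}}{s^\alpha\sqrt{t-s}}\,ds\le C'\Big(\frac T\mu\Big)^{1/4}\|g-\tilde g\|. \tag{7}$$
Fix $\mu$ so that the last coefficient is at most $\frac12$. Whenever $\Phi0=D_{0,t}\phi$ lies in $X_\alpha$, the map $\Phi$ has a unique fixed point in $X_\alpha$, and $\|g\|\le2\|\Phi0\|$.

For $\alpha=\frac12$ we have $\|\Phi0\|\le C\|\phi\|_\infty$. Together with (6), this proves (a).

**Differentiable data.** If $\Phi0$ is bounded, take $\alpha=0$. The fixed point is the same one, since $X_0\subset X_{1/2}$. Then $\|g\|_\infty\le C\|\Phi0\|_\infty$ and $g-\Phi0=O(\sqrt t)$ uniformly in $z$. So only $\Phi0$ needs examining. In case (b), $\Phi0=K(t)^*M_{0,t}\nabla\phi$, and the claim follows.

In case (c), write $K(t)=b_0+\Sigma(0)\theta_1(t)+\Sigma(t)\theta_2(t)$ with $\theta_1,\theta_2=o(\sqrt t)$, as follows:

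- under (R1), take $\theta_1=\sigma^+(e^{ta_0}b_0-b_0)$ and $\theta_2=\theta(t)-\theta(0)$;
- under (R2), take $\theta_1=\sigma^+(K(t)-b_0)$ and $\theta_2=0$.

Continuous directional derivatives are additive in the direction. So the Lemma, with $r=0$ and $r=t$, gives $\Phi0=M_{0,t}\nabla^{b_0}\phi+o(1)\|\phi\|_\infty$. The $o(1)$ term is bounded and uniform in $z$, which proves (c). ∎

## 3. Proof of Theorem 2

For $u\in U$ we have $H(0)-L|p|\le p\cdot u+\ell_1(u)$ for all $p$. Hence $|u|\le L$.

If $b_1\in L^2$, we work with $Y$. Otherwise we work with the predictor $Z_s=P_{T-s}Y_s$, which satisfies
$$dZ=K(T-s)u\,ds+\Sigma(T-s)\,dW,\qquad Z_T=y(T), \tag{8}$$
and whose mild equation is (6).

Both cases have the form $dY=(AY+B_su)\,ds+G_s\,dW$ in a Hilbert space, with $B_s$ bounded and $A=0$ in the second case. Put $p=\nabla^{B_s}v$, so that $|p|\le C(T-s)^{-1/2}$. For all but countably many $s$, the map $B$ is continuous at $s$, and $p$ is continuous at every point $(s,x)$.

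**The identity (4).** We apply the control in impulses. By the mild equation and the Markov property,
$$v(s,Y_s)+\int^s(\ell_0+H(p))(r,Y_r)\,dr$$
is a martingale as long as no control acts.

Fix $u$ and a grid $t=t_0<\dots<t_N=T'<T$ of step $h$. Let $Y^h$ move without control between grid points and jump by $B_{t_i}\int_{t_{i-1}}^{t_i}u\,dr$ at $t_i$. Then
$$\sup_{s\le T'}|Y^h_s-Y_s|\le Ch+C\sum_i\int_{t_{i-1}}^{t_i}\|B_{t_i}-e^{(t_i-r)A}B_r\|\,dr\longrightarrow0, \tag{9}$$
by dominated convergence, since $B_r$ has finite rank.

Let $p_i$ be the average of $p(t_i,\cdot)$ along the $i$-th jump segment. Summing the increments of $v$ between jumps and at jumps gives
$$\mathbb Ev(T',Y^h_{T'})-v(t,x)=\mathbb E\sum_i\int_{t_{i-1}}^{t_i}\big[p_i\cdot u(s)-(\ell_0+H(p))(s,Y^h_s)\big]ds.$$
Let $h\to0$ and then $T'\to T$, using dominated convergence. Adding $\mathbb E\int_t^T\ell_1(u)\,ds$ gives (4). In particular $v\le V$.

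**The inequality $V\le v$.** Each $\Delta(\cdot,u)$ is $2L$-Lipschitz. So there is a map $\gamma_\varepsilon:\mathbb R^m\to U$, constant on small cubes, with $\Delta(q,\gamma_\varepsilon(q))\le\varepsilon$ for all $q$.

On a grid of $[t,T]$, define recursively $u=\gamma_\varepsilon(p(t_{i-1},Y_{t_{i-1}}))$ on $(t_{i-1},t_i]$. By (4),
$$V-v\le\varepsilon T+2L\,\mathbb E\sum_i\int_{t_{i-1}}^{t_i}|p(s,Y_s)-p(t_{i-1},Y_{t_{i-1}})|\,ds.$$
The bound (9) is uniform in $u$, and $Y^h$ depends on $u$ only through finitely many bounded vectors. For a fixed noise path, all controlled paths therefore lie in one compact subset of $C([t,T'])$, for each $T'<T$.

Hence the last integrand tends to $0$ for a.e. $s$ as the grid is refined. It is dominated by $C(T-s)^{-1/2}$. Thus $V\le v+\varepsilon T$ for every $\varepsilon>0$, which proves (a).

**Feedback.** Restarting (6) at a time $r>0$ gives
$$g(t)=D_{r,t}f(r)+\int_r^tD_{s,t}H(g(s))\,ds.$$
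This equation commutes with translations in $z$. Moreover $\nabla^{\Sigma(r)}f(r)$ is bounded, by (6) and the Lemma. So for $\eta=\Sigma(r)\xi$, estimate (7) on $(r,T]$ yields
$$\sqrt{t-r}\,|g(t,z+\eta)-g(t,z)|\le C\|f(r,\cdot+\eta)-f(r)\|_\infty\le C_r|\xi|.$$

Let $E$ be the span of the images of all the $\Sigma(r)$. For any $\delta>0$, analyticity shows that finitely many $r\in(0,\delta)$ already give this span. So $g(t,\cdot)$ is Lipschitz along $E$, uniformly for $t\ge2\delta$.

With $u=\gamma(g(T-s,Z_s))$, equation (8) has bounded $E$-valued coefficients, which are Lipschitz along $E$ up to each time $T-2\delta$. It therefore has a unique strong solution. By (4), the resulting control is optimal. ∎

## 4. Proof of Theorem 3

By Theorem 2(a), a mild solution in either example would equal $V$.

### 4.1 Condition (S) is necessary

The function $\beta$ is right-continuous with countably many jumps. So (S) fails at some continuity point $\tau\in(0,T)$. Choose $\lambda$ with $\Sigma(\tau)^*\lambda=0$ and $K(\tau)^*\lambda\ne0$.

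Let $U$ be the unit ball and $\ell_0=\ell_1=0$, so that $H(p)=-|p|$. Let $\phi(y)=\varphi(\lambda\cdot y)$, where $\varphi(a)=e^{-a^2}$.

Start at time $T-\tau$ and reset the clock to $0$. By (1), $\lambda\cdot y(T)=\zeta_\tau$, where $\zeta_0=\lambda\cdot P_\tau x$ and
$$d\zeta=\kappa(s)\cdot u\,ds+\rho(s)\cdot dW,\qquad\kappa(s)=K(\tau-s)^*\lambda,\quad\rho(s)=\Sigma(\tau-s)^*\lambda.$$
Put
$$X_s=\int_0^s|\kappa|\,dr+\int_0^s\rho\cdot dW,\qquad \Xi=X_\tau+\max\Big(|\zeta_0|,\,-\min_{[0,\tau]}X\Big)\ge0.$$

*Claim: $V=\mathbb E\varphi(\Xi)$.*

Fix a control and $\delta>0$. Let $S_s\in\{\pm1\}$ start with $S_0\zeta_0=|\zeta_0|$ and change sign whenever $\eta=S\zeta$ reaches $-\delta$. There are finitely many changes, since $\zeta$ is continuous. We always have $\eta\ge-\delta$, and $\eta=\delta$ just after each change.

Define $\tilde X$ and $\tilde\Xi$ in the same way as $X$ and $\Xi$, using the Brownian motion $\int S\,dW$ in place of $W$. Between changes, $\eta-\tilde X$ is nonincreasing. Apply this from the last change, or from time $0$ if there is none. It gives $|\zeta_\tau|\le\tilde\Xi+\delta$.

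Now take the control $u=S_{s-}\,\kappa/|\kappa|$, with $u=0$ where $\kappa=0$, constructed from one change to the next. The changes cannot accumulate, since the drift is bounded and $\int\rho\cdot dW$ is continuous. For this control $\eta-\tilde X$ is nondecreasing. Its final value is thus at least $|\zeta_0|$, and at least $-\delta-\tilde X_s$ for every $s$. Hence $|\zeta_\tau|\ge\tilde\Xi-\delta$.

The variables $\tilde\Xi$ and $\Xi$ have the same law, and $\varphi$ is Lipschitz and decreasing in $|a|$. Letting $\delta\to0$ proves the claim.

*The corner.* Since $\rho$ is smooth and $\rho(0)=0$, integration by parts gives $|\int_0^s\rho\cdot dW|\le Cs\max_{[0,\tau]}|W|$. Since $\kappa$ is continuous and nonzero at $0$, we have $\int_0^s|\kappa|\,dr\ge c's$ on $[0,\tau]$ for some $c'>0$.

So the event $\Omega_0=\{X>0\text{ on }(0,\tau]\}$ contains $\{\max|W|<c'/C\}$ and has positive probability. Regard $V$ as a function of $\zeta_0$. The claim gives
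$$\limsup_{\zeta_0\to0}\frac{V(\zeta_0)-V(0)}{|\zeta_0|}\le\mathbb E[\varphi'(X_\tau);\Omega_0]<0.$$
Moving $x$ from $0$ by $\varepsilon B\kappa(0)$ gives $\zeta_0=\varepsilon|\kappa(0)|^2$. Therefore $\nabla^BV(T-\tau,0)$ does not exist, and there is no mild solution.

*Examples.* Take $n=2$, $m=k=d=1$, $\sigma=e_1$, $a_0e_1=e_2$ and $a_0e_2=0$.

- If $b_0=0$ and $b_1\equiv e_1$, then (R1) holds. But $\beta(t)=te_1-\frac12t^2e_2$ for $t\le1$.
- If $b_0=e_1$ and $b_1(r)=-e_1-(1+r)e_2$, then $K(t)=(1-t)^+e_1$, so (R2) holds. But $\beta(t)=(1-t)^+(e_1-te_2)$.

In both cases (S) fails for all $t\in(0,1)$. This proves (a). ∎

The faulty step in [1] is in the proof of Lemma 5.4. The Gaussian variable there enters through $e^{sa_0}z_0$, so it must be shifted along $e^{-sa_0}K(t)$ rather than $K(t)$. As $s\uparrow t$, this matrix tends to $\beta(t)$.

### 4.2 State-dependent running costs

Take $n=m=k=1$, $a_0=b_0=0$, $\sigma=\frac1{10}$, $d=T=\frac{3\pi}2$ and $b_1(r)=\cos r$. Then $K(t)=\sin t$ on $[0,T]$, and (R1), (R2) and (S) all hold.

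Put $t_*=\frac\pi2-\frac14$, $I=[t_*,\frac\pi2]$ and $\nu=e^{\sigma^2T/2}<1.03$. Let $\chi\ge0$ be smooth, $\pi$-periodic and supported in $I+\pi\mathbb Z$, with $\int_I\chi=1$. Set
$$\ell_0(s,y)=\chi(s)e^{\sigma^2s/2}\cos y,\qquad\phi=0,\qquad U=[-4\pi,4\pi],\qquad\ell_1(u)=\nu|u|.$$
Then $H(p)=-4\pi(|p|-\nu)^+$.

Suppose that $V$ is a mild solution. We show that
$$H\big(\nabla^BV(t,(x_0,0))\big)=0\qquad\text{for all }t<T,\ x_0\in\mathbb R. \tag{10}$$

For $r\ge t_*$ we have
$$\int_r^T\|\partial_y\ell_0(s,\cdot)\|_\infty\,|\sin(s-r)|\,ds\le\nu. \tag{11}$$
Indeed, if $r\in I$, then $|\sin(s-r)|\le\frac14$ on $I\cup(I+\pi)$. If $r>\frac\pi2$, only $I+\pi$ contributes. By (1) and (11), $|\nabla^BV|\le\nu$ for $t\ge t_*$, which gives (10) at those times.

Now let $t<t_*$ and $x=(x_0,0)+\varepsilon B$. By (11), switching the control off after $t_*$ never increases the cost, so we consider only such controls. For $s\ge t_*$,
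$$y(s)=x_0+\sigma(W_s-W_t)+\psi(s),\qquad\psi(s)=\varepsilon\sin(s-t)+\int_t^{t_*}\sin(s-r)u(r)\,dr.$$
Here $\psi$ is $\mathcal F_{t_*}$-measurable and $\psi(s+\pi)=-\psi(s)$. Condition on $\mathcal F_{t_*}$ and add the contributions of $s$ and $s+\pi$. This gives
$$J=2e^{\sigma^2t_*/2}\,\mathbb E\Big[\cos\big(x_0+\sigma(W_{t_*}-W_t)\big)\int_I\chi\cos\psi\,ds\Big]+\nu\,\mathbb E\int_t^{t_*}|u|\,dr. \tag{12}$$
This expression is invariant under $(\varepsilon,u)\mapsto(-\varepsilon,-u)$. So $V$ is even in $\varepsilon$, and $\nabla^BV(t,(x_0,0))=0$. This proves (10).

The uncontrolled process started at $0$ is $(\sigma W_s,0)$. By (10), the mild equation gives
$$V(0,0)=\int_0^T\mathbb E\,\ell_0(s,\sigma W_s)\,ds=\int_0^T\chi\,ds=2.$$
However, the control $u=4\pi\mathbf 1_{[0,1/4]}$ has $\frac{3\pi}4<\pi\cos\frac12\le\psi\le\pi$ on $I$. By (12), its cost is at most $-\sqrt2+1.03\,\pi<2$. This contradiction proves (b). ∎

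The lifted hypothesis of [5] fails in this example, since it would force $K(t+\cdot)$ to be constant.

### 4.3 The two smaller corrections

The term $|H(0)|$ in Theorem 1(a), absent from [1], is needed. If $\phi=\ell_0=0$, then $w=tH(0)$.

Some restriction on $b_1$ near $0$ is needed in Theorem 1(c). In dimension one, take $a_0=b_0=0$, $\sigma=1$, $b_1=|r|^{-3/4}dr$, $H=\ell_0=0$ and $\phi(y)=\operatorname{sgn}(y)\min(|y|^{1/4},1)$. Then $\nabla^{b_0}\phi=0$. But as $t\to0$,
$$\nabla^Bw(t,0)=4t^{-1/4}\,\mathbb E[\phi(\sqrt t\,N)N]\asymp t^{-1/8}.$$
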